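\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathscr J}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Obstacle Problems with Random Holes:\\ a Criterion for Homogenization and the Exact Order of the Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an obstacle problem in dimension $n\ge2$ whose constraint acts on small random holes of arbitrary shape. When the capacities are stationary, we give a necessary and sufficient condition for the homogenized coefficient to be the mean capacity, with no moment assumption on the diameters. When the holes are independent, we determine the mean square error up to a constant factor.
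\end{abstract}

\section{Introduction}

Let $D\subset\RR^n$, $n\ge2$, be bounded and open, and let $(\Omega,\mathcal F,\PP)$ be a probability space. For $\eps>0$ and $\omega\in\Omega$ we are given a union $T_\eps(\omega)$ of small sets, the holes, with typical spacing $\eps$. Given $f\in H^{-1}(D)$, we denote by $u^\eps$ the solution of
\begin{equation}\label{eq:obs}
\min\{\J(v)\,;\ v\in H^1_0(D),\ v\ge0\text{ on }T_\eps\},\qquad \J(v)=\int_D\tfrac12|\na v|^2-fv\,dx .
\end{equation}
If each hole has capacity of order $\eps^n$, one expects $u^\eps$ to approach the minimizer $u_\alpha\in H^1_0(D)$ of
\[
\J_\alpha(v)=\J(v)+\frac\alpha2\int_Dv_-^2\,dx,\qquad v_-=\max(0,-v),
\]
where $\alpha$ is the capacity of the holes per unit volume. Thus $-\Delta u_\alpha-\alpha(u_\alpha)_-=f$. For $\alpha=\infty$, the last term of $\J_\alpha$ stands for the constraint $v\ge0$ in $D$. When $f\le0$, (\ref{eq:obs}) is the Dirichlet problem in $D\setminus T_\eps$, so by linearity the convergence results and upper bounds below apply to that problem too.

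The deterministic theory goes back to Marchenko and Khruslov \cite{MK}, Dal Maso and Longo \cite{DL} and Cioranescu and Murat \cite{CiM}; for independent holes see Papanicolaou and Varadhan \cite{PV} and Baxter, Chacon and Jain \cite{BCJ,BJ}. Our starting point is the paper of Caffarelli and Mellet \cite{CM}. They attach to each point of $\eps\ZZ^n$ a hole of arbitrary shape and of capacity $\eps^n\gamma(k,\omega)$, with $\gamma$ stationary, ergodic and bounded. They assume that the holes lie in balls of the critical radius ($M\eps^{n/(n-2)}$ if $n\ge3$), and their theorem is stated for discs only if $n=2$. They prove that $u^\eps\rightharpoonup u_{\alpha_0}$ for an implicitly defined $\alpha_0$. Focardi \cite{F} obtained an explicit coefficient for fractional analogues. Giunti, H\"ofer and Vel\'azquez \cite{GHV} allowed overlapping balls with random centers and a finite $(n-2)$-th moment of the radii; see \cite{SZZ,DFZ} for nonlinear and nonlocal versions. The most general result we know for the Laplacian and holes of arbitrary shape is that of Sato \cite{S}. It requires $n\ge3$ and a finite $(n-2)$-th moment for the radii of balls containing the holes.

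Less is known about the error. For periodic holes, see Kacimi and Murat \cite{KM}. For equal, independent balls, the fluctuations of the solution were found in dimension three in \cite{FOT,HJ}, and those of the eigenvalues are studied in \cite{BF}. For balls with independent capacities $\eps^n\gamma$ and $\E\gamma^p<\infty$, $1<p\le2$, Giunti \cite{G} proved the rate $\eps^{n(p-1)/(n+2)}$, in $H^1$ with a local corrector. Her centers form a lattice ($n\ge3$) or a Poisson process ($n=3$, with a logarithmic loss).
\medskip

Our first goal is to find what is really needed in the theorem of \cite{CM}. Theorem \ref{thm:1} removes the bound on the capacities and the bound on the diameters, in every dimension $n\ge2$. In their place stands a condition that is both necessary and sufficient: the capacities of most neighboring holes must add up in pairs. The condition holds automatically for any stationary point process marked by arbitrary closed sets of finite capacity. It can fail for holes that are only assumed to lie in the balls $B_{\eps/2}(\eps k)$, and then $u^\eps$ may have no limit.

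Our second goal is the size of the error for independent holes. Theorem \ref{thm:2} shows that $\E\|u^\eps-u_\alpha\|^2_{L^2}$ is comparable to the expected sum, per unit volume, of the squared $L^2$ norms of the capacitary potentials of the holes. For Poisson centers this holds for every law of bounded holes. When $\E\gamma^2<\infty$, the resulting optimal rates are
\begin{equation}\label{eq:rates}
\eps\quad(n=2),\qquad \eps^{3/2}\quad(n=3),\qquad \eps^2|\log\eps|^{1/2}\quad(n=4),\qquad \eps^{n/(n-2)}\quad(n\ge5).
\end{equation}

The results are stated in Section \ref{sec:results} and proved in Sections \ref{sec:thm1} and \ref{sec:thm2}. The second one rests on an estimate of a corrector, which we establish first for Poisson centers (Section \ref{sec:poisson}) and then for the lattice (Section \ref{sec:lattice}).

\section{Assumptions and main results}\label{sec:results}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $H^1(\RR^n)$, and $\|\cdot\|_2$ for the $L^2$ norm. Functions of $H^1_0(D)$ are extended by zero. We denote by $G$ the fundamental solution of $L=1-\Delta$, and write $G(r)$ for its value at $|x|=r$. For a Borel set $S$,
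\[
\capa(S)=\min\{\|h\|^2\,;\ h\in H^1(\RR^n),\ h\ge1\text{ on }S\},
\]
and the minimizer $\phi_S$ is the potential of $S$. Inequalities on a set are meant quasi-everywhere. For open holes this is the almost everywhere convention of \cite{CM}. For general holes, the proof of Theorem \ref{thm:1} is unchanged if that convention is used both in (\ref{eq:obs}) and in the capacity.

We write $\capa_0$ for the capacity used in \cite{CM}. This is the Newtonian capacity if $n\ge3$. If $n=2$, it is the capacity relative to the unit disc around the center of the hole, and the hole is then assumed to lie in the concentric disc of radius $1/2$. The ratio of the two capacities tends to $1$ for sets of small capacity (Lemma \ref{lem:pot}).

\subsection{Stationary capacities}

We allow several holes at each lattice site. They are Borel sets $S_\eps(i,\omega)$ of finite capacity, indexed by $i=(k,m)\in\ZZ^n\times\mathbb N$, and they may be empty. Fix a cube $Q$ containing $\overline D$ in its interior. Then $T_\eps$ is the union of the holes with $\eps k\in Q$, except that those with $\dist(\eps k,\RR^n\setminus D)\le\sqrt n\,\eps$ may be kept or discarded at will.
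\medskip

\noindent{\bf Assumption 1:} There are a measure-preserving action $(\tau_k)$ of $\ZZ^n$ on $\Omega$ and random variables $\gamma_m\in[0,\infty)$. For $i=(k,m)$ we set $\gamma_i(\omega)=\gamma_m(\tau_k\omega)$, and
\[
\alpha_0=\sum_m\E[\gamma_m\,|\,\mathcal I]\in[0,\infty],
\]
where $\mathcal I$ is the invariant $\sigma$-field. In the ergodic case, $\alpha_0=\sum_m\E\gamma_m$.
\medskip

\noindent{\bf Assumption 2:} Almost surely, $\capa(S_\eps(i))\le\beta(\eps^n\gamma_i)$, where $\beta:[0,\infty)\to[0,\infty]$ satisfies $\beta(0)=0$ and $\beta(t)/t\to1$ as $t\to0$. Moreover, for all $m$ and $\delta>0$,
\[
\lim_{R\to\infty}\limsup_{\eps\to0}\ \eps^n\#\big\{k\in\eps^{-1}Q\,;\ \capa\big(S_\eps(k,m)\cap B_{R\eps}(\eps k)\big)<\eps^n(\gamma_{(k,m)}-\delta)\big\}=0 .
\]

Assumption 2 says that a typical hole has capacity close to $\eps^n\gamma_i$, most of which is carried within distance $O(\eps)$ of its site. The holes may be unbounded, may overlap, and may change shape with $\eps$. In the setting of \cite{CM}, the assumption already follows from $\capa_0(S_\eps(k))=\eps^n\gamma(k)$ and $S_\eps(k)\subset B_{\eps/2}(\eps k)$.

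Set $d(S,S')=\capa(S)+\capa(S')-\capa(S\cup S')\ge0$. We say that the holes are \emph{pairwise additive} if, for all $\delta>0$, all $m$ and all $(\ell,m')\ne(0,m)$,
\begin{equation}\label{eq:A}
\lim_{\eps\to0}\ \eps^n\#\big\{k\in\eps^{-1}D\,;\ d\big(S_\eps(k,m),S_\eps(k+\ell,m')\big)>\delta\eps^n\big\}=0 .
\end{equation}

\begin{theorem}\label{thm:1}
Let $n\ge2$. Under Assumptions 1 and 2, the following holds for almost every $\omega$.

(i) If the holes are pairwise additive, then for every $f\in H^{-1}(D)$ we have $u^\eps\rightharpoonup u_{\alpha_0}$ in $H^1_0(D)$ and $\J(u^\eps)\to\J_{\alpha_0}(u_{\alpha_0})$.

(ii) Conversely, suppose that $\alpha_0<\infty$ and $|\partial D|=0$. If $u^\eps\rightharpoonup u_{\alpha_0}$ for $f=-1$, then the holes are pairwise additive.
\end{theorem}

A stationary point process (simple and locally finite) fits this framework: number the points of each cube $k+[0,1)^n$ in lexicographic order.

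\begin{corollary}\label{cor:1}
The conclusion of Theorem \ref{thm:1}(i) holds almost surely in each of the following cases. No moment is assumed to be finite.

(a) There is one hole per site, and $\capa_0(S_\eps(k))=\eps^n\gamma(k)$ with $\gamma$ stationary. Apart from $o(\eps^{-n})$ sites of $\eps^{-1}Q$, the holes lie in $B_{\eps/2}(\eps k)$ and are at distance at least $s_\eps$ from one another, where $\eps^nG(s_\eps)\to0$.

(b) $n\ge3$ and the holes are $\eps z+\eps^{n/(n-2)}K_z$, where $(z,K_z)$ is a stationary marked point process whose marks are closed sets of finite capacity $\gamma_z=\capa_0(K_z)$.

(c) $(z,\gamma_z,r_z)$ is a stationary marked point process. The hole attached to $z$ has $\capa_0$ equal to $\eps^n\gamma_z$ and lies in the ball of center $\eps z$ and radius $r_z\sigma_\eps$, where $\sigma_\eps=o(\eps)$.

Moreover, (a) is sharp. If $0<s_\eps\le\eps/4$ and $\eps^nG(s_\eps)\not\to0$, there are balls satisfying all its other hypotheses, with $\gamma\equiv1$, for which $u^\eps$ has no limit when $f=-1$ and $|\partial D|=0$.
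\end{corollary}

Case (a) contains the theorem of \cite{CM}. Its separation condition reads $s_\eps\gg\eps^{n/(n-2)}$ if $n\ge3$, and $|\log s_\eps|\ll\eps^{-2}$ if $n=2$. Case (c) contains the almost sure convergence of solutions proved in \cite{S}, without the moment condition. Smallness of the mutual energies of the holes is a classical way to obtain such limits \cite{MK,PV}. The point of Theorem \ref{thm:1} is that it suffices to test one pair at a time, and that this test is necessary.

\subsection{Independent holes}

In this subsection $D$ is a smooth domain, $f$ is H\"older continuous on $\overline D$, $0<\eps\le1/2$ and $M\ge1$.
\medskip

\noindent{\bf Assumption 3:} $T_\eps=\bigcup_i(x_i+K_i)$, where the $K_i$ are independent copies of a random compact set $K\subset\overline B_1$, independent of the $x_i$. The law of $K$ may depend on $\eps$. We set
\[
\alpha=\eps^{-n}\,\E\capa(K),\qquad \rho^2=\eps^{-n}\,\E\|\phi_K\|_2^2 ,
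\]
and assume that $\alpha\le M$ and that one of the following holds.
\begin{itemize}
\item[(P)] The $x_i$ form a Poisson process of intensity $\eps^{-n}$.
\item[(L)] The $x_i$ are the points of $\eps\ZZ^n$, and $r=\max_{x\in K}|x|$ satisfies almost surely $r\le\eps/4$ or $r^n\le M\|\phi_K\|^2_2$. (We set $r=0$ if $K=\emptyset$.)
\end{itemize}
The last alternative holds for all balls centered at the origin, if $M$ is large. Writing $\phi_i$ for the potential of $x_i+K_i$, we define the corrector
\[
W=\sum_i\phi_i-\alpha .
\]
It plays the role of the free solution $w_0^\eps$ of \cite{CM} and of the point-charge approximations of \cite{FOT,HJ}. Constants $C$ depend only on $n,D,f,M$.

\begin{theorem}\label{thm:2}
Let $n\ge2$ and let Assumption 3 hold.

(i) We have
\[
\E\|u^\eps-u_\alpha\|^2_{L^2(D)}+\E\|u^\eps-u_\alpha-(u_\alpha)_-W\|^2_{H^1(D)}\le C\rho^2 .
\]

(ii) Suppose that $u_0$ is negative somewhere, and in case (L) that $\PP(K=\emptyset)\ge1/M$. If $\eps+\rho\le1/C$, then
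\[
\E\|u^\eps-\E u^\eps\|^2_{L^2(D)}\ge\rho^2/C .
\]
\end{theorem}

Thus $\E\|u^\eps-u_\alpha\|^2_{L^2(D)}$ is of exact order $\rho^2$, and no deterministic function does better than $u_\alpha$. If $u_0\ge0$, the obstacle is inactive and the error is zero. In case (L) some hypothesis of randomness is needed in (ii), since periodic holes give no variance. We do not claim that ours is the weakest one.

To express the result in terms of capacities, let
\[
\Psi(t)=t^2\quad(n=2,3),\qquad \Psi(t)=t^2\log(2+1/t)\quad(n=4),\qquad \Psi(t)=t^{n/(n-2)}\quad(n\ge5).
\]

\begin{corollary}\label{cor:2}
Fix $t_*\in(0,1/2]$ and a random variable $\gamma\ge0$ with $\alpha_0=\E\gamma<\infty$. Suppose that Assumption 3 holds for all $\eps$, with $\capa_0(K)=\min(\eps^n\gamma,t_*)$. Then, with $C$ depending also on $\alpha_0$,
\[
\E\|u^\eps-u_{\alpha_0}\|^2_{L^2(D)}\le C\Big(\eps^{-n}\,\E\,\Psi\big(\min(\eps^n\gamma,t_*)\big)+\big(\E(\gamma-t_*\eps^{-n})_+\big)^2\Big).
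\]
Under the hypotheses of Theorem \ref{thm:2}(ii), the reverse inequality holds for small $\eps$, provided $n\le3$ or $K$ is a ball centered at the origin.
\end{corollary}

This gives (\ref{eq:rates}). If only $\E\gamma^p<\infty$ with $1<p<\min(2,n/(n-2))$, the root mean square error is $O(\eps^{n(p-1)/2})$. The exponent is $(n+2)/2$ times that of \cite{G}; see also Remark \ref{rem:G}.

The key to Theorem \ref{thm:2} is the following estimate. It is proved in Sections \ref{sec:poisson} and \ref{sec:lattice}.

\begin{proposition}\label{prop:W}
Let $g=(u_\alpha)_-$, $D_1=\{x\,;\ \dist(x,D)\le1\}$ and $N(F)=\|\na g\cdot\na F\|_{H^{-1}(D)}$. Under Assumption 3,
\[
\E\Big[\|W\|^2_{L^2(D)}+N(W)^2+\sum_{x_i\in D_1}\|\phi_i(W-\phi_i)\|^2_{H^1(D)}\Big]\le C\rho^2 .
\]
\end{proposition}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

We use the following standard facts (see \cite[Chapter 2]{FuOT}). The potential $\phi_S$ increases with $S$, and $0\le\phi_S\le1$. The measure $\mu_S=L\phi_S$ is nonnegative and supported in $\overline S$, and $\phi_S=G*\mu_S$. Moreover $\phi_S=1$ on $S$ and $\mu_S$-almost everywhere, and $\mu_S(\RR^n)=\int\phi_S=\capa(S)$. For $v\in H^1(\RR^n)$ we have $\langle\phi_S,v\rangle=\int v\,d\mu_S$, which is nonnegative if $v\ge0$ on $S$. The capacity is strongly subadditive and continuous along increasing sequences. The next lemma is proved in the appendix.

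\begin{lemma}\label{lem:pot}
Let $S,S'$ have finite capacities $c,c'$ and potentials $\phi,\phi'$. With $C=C(n)$:

(i) $\|\phi\|_2^2\le\min(c,C\Psi(c))$. If $S\subset\overline B_r$ and $0<r\le1$, then
\[
cG(r)\le C,\qquad c^2\int_{|x|>r/4}G^2\le C\|\phi\|_2^2 .
\]
In particular $c^2+c^2r^{4-n}\le C\|\phi\|_2^2$.

(ii) For $\eta\in H^1(\RR^n)$, $\ \int|\eta||\na\phi|\le C\|\eta\|\,\|\phi\|_2$ and $\|\eta\phi\|\le3\|\eta\|$.

(iii) $\langle\phi,\phi'\rangle^2\le c\,d(S,S')$ and $d(S,S')\le2\langle\phi,\phi'\rangle$. If $S'\subset S$, then $\|\phi-\phi'\|^2=c-c'$.

(iv) If $t=\capa_0(S)\le1/2$, then $t/C\le c\le Ct$ and $|c-t|\le C\Psi(t)$.
\end{lemma}

Let $c_i$ be the capacity of $S_\eps(i)$, and $c_i^R$ that of $S_\eps(i)\cap B_{R\eps}(\eps k)$. For $M\in\mathbb N$ put
\[
I^M_\eps=\{i=(k,m)\,;\ \eps k\in Q,\ m\le M,\ \gamma_i\le M\},\qquad \alpha_M=\sum_{m\le M}\E[\gamma_m1_{\gamma_m\le M}\,|\,\mathcal I].
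\]
Then $\alpha_M\uparrow\alpha_0$. By the multiparameter ergodic theorem, almost surely,
\begin{equation}\label{eq:erg}
\eps^n\sum_{i\in I^M_\eps}\gamma_i\,\delta_{\eps k}\rightharpoonup\alpha_M1_Q\,dx\quad\text{for all }M ,
\end{equation}
and on $\{\alpha_0<\infty\}$ the untruncated sums converge to $\alpha_01_Q\,dx$. We fix such an $\omega$, at which Assumption 2 holds. Then, for every $M$,
\begin{equation}\label{eq:core}
\lim_{R\to\infty}\limsup_{\eps\to0}\sum_{i\in I^M_\eps}|\eps^n\gamma_i-c_i^R|=0 .
\end{equation}
The theorem is a consequence of two lemmas.

\begin{lemma}\label{lem:up}
For each $\eps$, let $T_\eps$ be covered by countably many sets $S$, of capacities $c_S$, each given with a point $x_S$. Suppose that $\sum c_S$ is bounded, that $\sup c_S\to0$, and that
\[
\lim_{R\to\infty}\limsup_{\eps\to0}\sum_S\big[c_S-\capa(S\cap B_{R\eps}(x_S))\big]=0 .
\]
Then, for all $v\in C_c^\infty(D)$,
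\[
\J(u^\eps)\le\J(v)+\frac12\sum_Sv_-(x_S)^2c_S+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:low}
Suppose that the holes are pairwise additive. If $v^\eps\rightharpoonup v$ in $H^1_0(D)$ and $v^\eps\ge0$ on $T_\eps$, then $\liminf\J(v^\eps)\ge\J_{\alpha_0}(v)$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:1}]
(i) Suppose that $\alpha_0<\infty$. The indices outside $I^M_\eps$ contribute $|Q|(\alpha_0-\alpha_M)+o(1)$ to $\eps^n\sum_{\eps k\in Q}\gamma_i$. Hence $\sup_{\eps k\in Q}\eps^n\gamma_i\to0$, and $c_i\le(1+o(1))\eps^n\gamma_i$ uniformly. By (\ref{eq:core}), Lemma \ref{lem:up} applies to the holes, with $x_S=\eps k$. By density we obtain
\[
\limsup_{\eps\to0}\J(u^\eps)\le\J_{\alpha_0}(u_{\alpha_0}).
\]
If $\alpha_0=\infty$ this inequality is obvious, because $u_\infty$ is admissible in (\ref{eq:obs}). The $u^\eps$ are bounded in $H^1_0(D)$, and Lemma \ref{lem:low} now shows that each weak limit point minimizes $\J_{\alpha_0}$. This proves (i).

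(ii) Let $f=-1$ and $u=u_{\alpha_0}$, so that $u$ is smooth and negative in $D$. The admissible set is a cone, hence
\[
\J(u^\eps)=-\tfrac12\int fu^\eps\longrightarrow-\tfrac12\int fu=\J_{\alpha_0}(u).
\]
Suppose that (\ref{eq:A}) fails for some $\delta,m,m',\ell$. Since $|\partial D|=0$, there are $\kappa>0$ and a compact $D'\subset D$ such that, along a sequence $\eps\to0$, at least $3\kappa\eps^{-n}$ of the offending sites lie in $\eps^{-1}D'$. A hole belongs to at most two of the corresponding pairs, so we can select $\kappa\eps^{-n}$ disjoint pairs. Replace each selected pair by its union, with $x_S=\eps k$. By strong subadditivity,
\[
\capa(S_1\cup S_2)-\capa(S_1'\cup S_2')\le\sum_{j=1,2}\big[\capa(S_j)-\capa(S_j')\big]\qquad\text{if }S_j'\subset S_j ,
\]
so Lemma \ref{lem:up} applies to the new family. For $v\in C^\infty_c(D)$ equal to $u$ on $D'$, it gives along our sequence
\[
\J(u^\eps)\le\J_{\alpha_0}(v)-\tfrac12\kappa\delta\min_{D'}u^2+o(1).
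\]
Letting $v\to u$ in $H^1_0(D)$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
Let $\Phi=\sup_S\phi_S$. Then $\Phi=1$ on $T_\eps$ and $|\na\Phi|^2\le\sum|\na\phi_S|^2$. Moreover $\|\Phi\|_2^2\le C\sum\Psi(c_S)\to0$, since $\Psi(t)=o(t)$. As in \cite{CiM,CM}, we use the admissible function $v+v_-\Phi$. With $\theta=v_-^2$,
\[
\J(u^\eps)\le\J(v+v_-\Phi)\le\J(v)+\frac12\sum_S\int\theta|\na\phi_S|^2+o(1).
\]
Let $c',\phi',\mu'$ correspond to $S\cap B_{R\eps}(x_S)$. Testing $L\phi'=\mu'$ with $\theta\phi'$, we get
\[
\int\theta|\na\phi'|^2\le\int\theta\,d\mu'-\int\phi'\na\phi'\cdot\na\theta\le\theta(x_S)c_S+CR\eps\,c_S+C\sqrt{c_S\Psi(c_S)} .
\]
By Lemma \ref{lem:pot}(iii), replacing $\phi'$ by $\phi_S$ on the left costs at most $C\sqrt{c_S(c_S-c')}$. We sum over $S$, use the Cauchy--Schwarz inequality, and let $\eps\to0$ and then $R\to\infty$.
\end{proof}

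\begin{proof}[Proof of Lemma \ref{lem:low}]
By Rellich's theorem, it is enough to prove that
\begin{equation}\label{eq:goal}
\liminf\|v^\eps-v\|^2\ge\alpha_0\int v_-^2 .
\end{equation}
We pass to a sequence along which the lower limit is a limit. Fix $M$, $R\ge1$ and $0\le\theta\in C_c^\infty(D)$. Let $\mu_i^R$ be the measure of $S_\eps(i)\cap B_{R\eps}(\eps k)$. For $i\in I^M_\eps$ and $\eps$ small, its mass is at most $c_i\le2M\eps^n$. Along a subsequence, therefore, $\sum_{I^M_\eps}\mu_i^R\rightharpoonup a\,dx$ with $a$ bounded. By (\ref{eq:erg}) and (\ref{eq:core}), $\int_D|a-\alpha_M|$ tends to zero as $R\to\infty$. Set $\lambda_\eps=\theta\sum_{I^M_\eps}\mu^R_i$. We claim that, in $H^{-1}(\RR^n)$,
\begin{equation}\label{eq:energy}
\limsup\|\lambda_\eps\|_{H^{-1}}^2\le\|\theta a\|_{H^{-1}}^2+\int\theta^2a .
\end{equation}

Indeed, $\|\lambda_\eps\|^2_{H^{-1}}=\iint G(x-y)\,d\lambda_\eps\,d\lambda_\eps$. For small $s>0$, the contribution of the bounded continuous kernel $\min(G,G(s))$ converges, to a limit which is at most $\|\theta a\|^2_{H^{-1}}$. The remaining kernel is bounded by $G1_{B_s}$. We split its contribution according to the indices $i=(k,m)$ and $j=(k',m')$.
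\begin{itemize}
\item The terms $i=j$ give at most $\sum_ic_i^R\sup_{B_{R\eps}(\eps k)}\theta^2$, which tends to $\int\theta^2a$.
\item If $i\ne j$ and $|k-k'|\le3R$, the term is bounded by a constant times
\[
\langle\phi_{S_\eps(i)},\phi_{S_\eps(j)}\rangle\le\big(c_i\,d(S_\eps(i),S_\eps(j))\big)^{1/2}.
\]
This is always $O(\eps^n)$. By (\ref{eq:A}), the sum of these terms tends to zero.
\item If $|k-k'|>3R$, then $|x-y|\ge\eps|k-k'|/3$ on the supports. These terms add up to at most $C\int_{B_{s}}G$, with $C$ independent of $s$ and $\eps$.
\end{itemize}
Letting $s\to0$ proves (\ref{eq:energy}).

It follows that $\Lambda_\eps=\lambda_\eps-\theta a$ tends weakly to $0$ in $H^{-1}$, with $\limsup\|\Lambda_\eps\|_{H^{-1}}^2\le\int\theta^2a$. For small $\eps$, all the holes that contribute to $\lambda_\eps$ are part of $T_\eps$, so $\int v^\eps\,d\lambda_\eps\ge0$. Therefore
\[
\|v^\eps-v\|^2\ge2\Lambda_\eps(v^\eps-v)-\|\Lambda_\eps\|^2_{H^{-1}}\ge\int(-2\theta v-\theta^2)\,a-o(1).
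\]
We may assume that the $L^\infty$ bound on $a$ is $2M^2$, which does not depend on $R$. We then let $R\to\infty$, then $\theta\to v_-$ in $L^2$, and finally $M\to\infty$. This gives (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The first part of Assumption 2 follows from Lemma \ref{lem:pot}(iv). If two holes $S_1,S_2$ have subsets $S_1',S_2'$ at distance $s$ from each other, Lemma \ref{lem:pot}(iii) gives
\begin{equation}\label{eq:sep}
d(S_1,S_2)\le\sum_{j=1,2}\big[\capa(S_j)-\capa(S_j')\big]+2\capa(S_1)\capa(S_2)\,G(s).
\end{equation}
Fix $\delta,m,m',\ell$. By the ergodic theorem, the following properties hold for the pair in (\ref{eq:A}), except on a set of sites whose upper density tends to zero as $M\to\infty$. The two values of $\gamma$ are at most $M$. In cases (b) and (c) the two points, if both are present, are at distance at least $1/M$. In case (b), $\capa_0(K_z\cap B_M)\ge\gamma_z-\delta/4$ for both points, and in case (c), $r_z\le M$ for both.

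Take $S'=\eps z+\eps^{n/(n-2)}(K_z\cap B_M)$ in case (b), and $S'=S$ otherwise. For small $\eps$, these sets lie within $(\sqrt n+1)\eps$ of their sites and have capacity at least $\eps^n(\gamma-\delta/3)$. They are separated by $s_\eps$ in case (a), apart from the exceptional sites, and by $\eps/(2M)$ in the other cases. The rest of Assumption 2 follows, and (\ref{eq:A}) follows from (\ref{eq:sep}).

For the last statement, choose a sequence $\eps_j\to0$ with $\eps_j^nG(s_{\eps_j})\ge\kappa>0$. For $\eps=\eps_j$ and $k_1$ even, let the holes of $k$ and $k+e_1$ be two balls with $\capa_0=\eps^n$. Center them on the segment joining the two sites, symmetrically about its midpoint, with a gap $s_\eps$ between them. Their radius $a$ satisfies $G(a)\ge\eps^{-n}/C$, so
\[
\langle\phi,\phi'\rangle\ge cc'\,G(4a+s_\eps)\ge\kappa'\eps^n
\]
for some $\kappa'>0$. By Lemma \ref{lem:pot}(iii), (\ref{eq:A}) fails. For all other $\eps$, center the balls at their sites. Along these other values $u^\eps\rightharpoonup u_1$ by case (a), but the whole family does not converge to $u_1$, by Theorem \ref{thm:1}(ii).
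\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

From now on $u=u_\alpha$ and $g=u_-$. By Schauder estimates, $u$ is bounded in $C^2(\overline D)$, uniformly for $\alpha\le M$. In particular $g$ is Lipschitz. We recall that the solution of (\ref{eq:obs}) is the smallest $v\in H^1_0(D)$ with $-\Delta v\ge f$ and $v\ge0$ on the holes. Hence it increases with the set of holes.

\subsection{The upper bound}

The idea is to correct $W$ so that it equals $1$ on every hole, however the holes overlap. Let
\[
\Phi=\max_{x_i\in D_1}\phi_i,\qquad h=\Phi\,(W-\Phi),
\]
with $\Phi=0$ if $D_1$ contains no center. By Lemma \ref{lem:pot}(ii), $h\in H^1(D)$. On the set $\{\Phi=\phi_i\}$ the functions $h$ and $\phi_i(W-\phi_i)$ coincide, and so do their gradients almost everywhere. Therefore
\begin{equation}\label{eq:h}
\|h\|^2_{H^1(D)}\le\sum_{x_i\in D_1}\|\phi_i(W-\phi_i)\|^2_{H^1(D)} .
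\end{equation}
On $T_\eps\cap D$ we have $\Phi=1$, hence $W-h=1$. So the function $v=u+g(W-h)\in H^1_0(D)$ equals $u_+$ on the holes, and is admissible.

We have $LW=\mu-\alpha$, where $\mu=\sum_iL\phi_i$, and $-\Delta u=f+\alpha g$. Testing the first equation with $g\eta$, we find for all $\eta\in H^1_0(D)$
\[
\int\na v\cdot\na\eta-f\eta=\int g\eta\,d\mu+\mathcal R(\eta),
\]
where
\[
\mathcal R(\eta)=\int W\na g\cdot\na\eta-Wg\eta-\eta\,\na g\cdot\na W-\na(gh)\cdot\na\eta .
\]
Take $\eta=u^\eps-v$. On the holes $g\eta=gu^\eps\ge0$, so $\int g\eta\,d\mu\ge0$. The variational inequality for $u^\eps$ gives $\int\na u^\eps\cdot\na\eta-f\eta\le0$. Subtracting, we get $\|\na\eta\|_2^2\le-\mathcal R(\eta)$, whence
\[
\|u^\eps-v\|_{H^1(D)}\le C\big(\|W\|_{L^2(D)}+N(W)+\|h\|_{H^1(D)}\big).
\]
Together with (\ref{eq:h}) and Proposition \ref{prop:W}, this proves Theorem \ref{thm:2}(i). \qed

\subsection{The lower bound}

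Let $V=\E\|u^\eps-\E u^\eps\|^2_{L^2(D)}$. By comparison, $u_\alpha\le u_M$. Moreover $u_M$ is negative somewhere, since otherwise $u_M=u_0$. So there are a ball $B$ and $\kappa>0$, independent of $\alpha$, such that $g\ge\kappa$ on $2B\Subset D$. In case (L) we shall use the elementary inequality
\begin{equation}\label{eq:var}
\Var X\ge\tfrac12\,\PP(X=x_0)\,\E(X-x_0)^2 .
\end{equation}
We bound the low and the high frequencies of $\phi_K$ separately.
\medskip

\noindent{\it Step 1: $\eps^{-n}\E\capa(K)^2\le CV$.} The energy $\mathcal E=\J(u^\eps)=-\frac12\int fu^\eps$ satisfies $\Var\mathcal E\le CV$. Let $\mathcal D(x,K)$ be the expected increase of $\mathcal E$ when the given hole $x+K$ is added, in case (P), or is put at the emptied site $x$, in case (L). Let $\nu$ be the Lebesgue measure in case (P), and $\eps^n\sum_k\delta_{\eps k}$ in case (L). Then
\begin{equation}\label{eq:chaos}
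\eps^{-n}\,\E\int\mathcal D(x,K)^2\,\nu(dx)\le C\Var\mathcal E .
\end{equation}
In case (P), the left side is the first term of the Fock space expansion of the variance \cite[Chapter 18]{LP}. In case (L), use $\Var\mathcal E\ge\sum_k\Var\E[\mathcal E\,|\,K_k]$ and (\ref{eq:var}).

Let $w$ and $w'$ be the solutions before and after the hole $S=x+K$ is added, and let $c=\capa(K)$. Then $w'-w\ge w_-$ on $S$, and $\J(w')-\J(w)\ge\frac12\|\na(w'-w)\|_2^2$. Hence, for $t>0$,
\[
t\int gw_-\,d\mu_S\le t\,\langle\phi_S,g(w'-w)\rangle\le\J(w')-\J(w)+Ct^2c .
\]
In both cases $w\le u^\eps$. Taking expectations and integrating in $x$, we obtain
\begin{equation}\label{eq:incr}
\int_{D_1}\mathcal D(x,K)\,\nu(dx)\ge t\int\!\!\int(g\,\E u^\eps_-)(x+y)\,\nu(dx)\,\mu_K(dy)-Ct^2c .
\end{equation}
We claim that the inner integral is at least $1/C$. In case (P), it is at least $\int g^2-C\rho$ by part (i).

In case (L), let $x'\in B$. The ball $B'=B_{\eps/8}(x')$ meets at most one of the balls $\overline B_{\eps/4}(\eps k)$. It meets a hole with $r>\eps/4$ with probability at most $C\eps^{-n}\E[r^n;r>\eps/4]\le C\rho^2$. So with probability at least $1/M-C\rho^2$ it meets no hole. In that case $-\Delta u^\eps=f$ in $B'$, and $u^\eps(x')$ is within $C\eps^2$ of the mean of $u^\eps$ on $B'$. Thus
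\[
\E u^\eps_-(x')\ge\kappa\Big(\frac1M-C\rho^2\Big)-C\eps^2-C\eps^{-n}\,\E\int_{B'}|u^\eps-u| .
\]
We sum over $x'\in B\cap(y+\eps\ZZ^n)$ and use part (i). The claim follows when $\eps+\rho$ is small.

For a small fixed $t$, the right side of (\ref{eq:incr}) is therefore at least $c/C$. The Cauchy--Schwarz inequality and (\ref{eq:chaos}) complete Step 1.
\medskip

\noindent{\it Step 2: High frequencies.} Write $\widetilde X=X-\E X$ and $\delta_yX=X(\cdot+y)-X$. On $2B$ we have $\widetilde W=(\widetilde{u^\eps}-\widetilde Y)/g$, where $Y=u^\eps-u-gW$. By part (i), for $|y|\le s$ and $s$ smaller than the radius of $B$,
\[
\E\|\delta_y\widetilde W\|^2_{L^2(B)}\le CV+Cs^2\rho^2 .
\]
The left side is at least $C^{-1}\eps^{-n}\E\|\delta_y\phi_K\|_2^2$. In case (P) this is the formula for the variance of a Poisson sum. In case (L) it follows from independence and (\ref{eq:var}), since $B$ contains at least $\eps^{-n}/C$ lattice cells. Averaging over $y\in B_s$, we find
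\[
\eps^{-n}\,\E\int_{|\xi|>1/s}|\widehat\phi_K|^2\,d\xi\le CV+Cs^2\rho^2 .
\]
Since $|\widehat\phi_K|\le\capa(K)$, Step 1 bounds the frequencies $|\xi|\le1/s$ by $Cs^{-n}V$. Hence $\rho^2\le Cs^{-n}V+Cs^2\rho^2$. Choosing $s$ small proves Theorem \ref{thm:2}(ii). \qed

\begin{proof}[Proof of Corollary \ref{cor:2}]
Let $\Theta=\eps^{-n}\E\Psi(\capa_0K)$ and $b=\E(\gamma-t_*\eps^{-n})_+$. Both tend to zero, by dominated convergence. Lemma \ref{lem:pot} gives $\rho^2\le C\Theta$ and $|\alpha_0-\alpha-b|\le C\Theta$. It also gives $\Theta\le C\rho^2$ if $n\le3$ or if $K$ is a centered ball.

Subtract the equations of $u_\alpha$ and $u_{\alpha_0}$. Testing with their difference gives $\|u_\alpha-u_{\alpha_0}\|\le C|\alpha-\alpha_0|$, and the upper bound follows. Testing with a fixed $0\le\theta\in C_c^\infty(B)$, $\theta\not\equiv0$, gives $|\alpha-\alpha_0|\le C\|u_\alpha-u_{\alpha_0}\|_2$. If $Z^2=\E\|u^\eps-u_{\alpha_0}\|^2_2$, we thus have $\Theta\le CV\le CZ^2$ and $b\le C(Z+\rho+\Theta)\le CZ$.
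\end{proof}

\begin{remark}\label{rem:G}
In \cite{G} the holes are balls, and those centered outside $D$ are discarded. This does not affect our $L^2$ upper bound. Let $u'$ be the solution without these balls, and $\mathrm d=\dist(\cdot,\RR^n\setminus D)$. Then $-C\mathrm d\le u_0\le u'\le u^\eps$. Set $H=\max_iC\min(\mathrm d,r_i)\phi_i$, where $i$ runs over the discarded balls centered in $D_1$ and $r_i$ is the radius. Then $u'+H\ge0$ on $T_\eps$. So $u^\eps-u'$ is bounded by the least superharmonic majorant of $H$, whose energy is at most
\[
\|\na H\|_2^2\le C\sum_i\big(r_i^2\capa(K_i)+\|\phi_i\|_2^2\big)\le C\sum_i\|\phi_i\|_2^2 .
\]
Hence $\E\|u^\eps-u'\|_2^2\le C\rho^2$.
\end{remark}

\section{Proof of Proposition \ref{prop:W}: Poisson centers}\label{sec:poisson}

We begin with an estimate valid in both models. Lemma \ref{lem:pot}(ii) gives $N(\phi_{x+K})\le C\|\phi_K\|_2$. If $\dist(x,D)\ge2$, then $|\na\phi_{x+K}|\le C\capa(K)e^{-\dist(x,D)/2}$ in $D$, and $\capa(K)\le C\|\phi_K\|_2$. So for all $x$,
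\[
N(\phi_{x+K})\le C\|\phi_K\|_2\,e^{-\dist(x,D)/2}.
\]
The series defining $W$ converges in mean square in $H^1_{\rm loc}$, by the exponential decay of $G$. Since $N$ is a Hilbert seminorm, independence yields
\begin{equation}\label{eq:fluct}
\E\|W-\E W\|^2_{L^2(D)}+\E N(W-\E W)^2\le\E\sum_i\big(\|\phi_i\|^2_{L^2(D)}+N(\phi_i)^2\big)\le C\rho^2 .
\end{equation}

In case (P) we have $\E W=0$, because $\int\phi_K=\capa(K)$. This settles the first two terms of the proposition. We also have
\[
\E\|W\|^2_{L^2(D)}=\rho^2|D|,\qquad \E\|\na W\|^2_{L^2(D)}\le\alpha|D| .
\]
For the third term we use Mecke's formula \cite[Chapter 4]{LP}, then Fubini's theorem. With $K$ independent of $W$,
\begin{align*}
\E\sum_{x_i\in D_1}\|\phi_i(W-\phi_i)\|^2_{H^1(D)}&=\eps^{-n}\int_{D_1}\E\|\phi_K(\cdot-x)W\|^2_{H^1(D)}\,dx\\
&\le2\alpha\,\E\|W\|^2_{L^2(D)}+2\rho^2\,\E\|\na W\|^2_{L^2(D)}\le4\alpha\rho^2|D| .
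\end{align*}
This proves the proposition in case (P). \qed

\section{Proof of Proposition \ref{prop:W}: Centers on a lattice}\label{sec:lattice}

Now $F=\E W$ is a nonzero periodic function, and a little more work is needed. We index the holes by $j\in\ZZ^n$ and write $c_j=\capa(K_j)$, $q_j=\|\phi_j\|_2^2$ and $\tilde r_j=\max(r_j,\eps/4)$. We omit the index for the generic hole $K$. A hole is \emph{large} if $r>\eps/4$. We have
\begin{equation}\label{eq:mom}
\E c=\alpha\eps^n,\qquad \E q=\rho^2\eps^n,\qquad \E[r^n;\,r>\eps/4]\le M\rho^2\eps^n,\qquad \rho^2\le\alpha\le M .
\end{equation}
Lemma \ref{lem:pot}(i) gives $c\,\eps^2\le C\tilde r^{n/2}q^{1/2}$ and $c\le Cq^{1/2}$. Take expectations and use the Cauchy--Schwarz inequality. The first bound gives $\alpha\eps^2\le C\rho$, and when $n=2$ the second gives $\alpha\eps\le C\rho$. In every dimension, therefore,
\begin{equation}\label{eq:small}
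\alpha\eps^2+\alpha\eps^nG(\eps)\le C\rho .
\end{equation}

The interaction between two holes is controlled by the following lemma, whose proof is given at the end of the section.

\begin{lemma}\label{lem:pair}
For $|y|\le\eps/8$, $\ \sum_{j\ne0}\E\|\phi_0\,\phi_j(\cdot-y)\|^2\le C\eps^n\rho^2$.
\end{lemma}

\noindent{\it Step 1: Splitting the mean.} Let $\chi$ be the multiple of $1_{B_{\eps/8}}$ such that $\chi*v(x)=v(x)$ whenever $Lv=0$ in $B_{\eps/8}(x)$. It exists by the mean value property of $L$, and $1-C\eps^2\le\int\chi\le1$. The function $\psi_j=\phi_j-\chi*\phi_j$ is supported in $\overline B_{2\tilde r_j}(\eps j)$. We write
\[
F=\sum_j\E\psi_j+F_0,\qquad F_0=\sum_j\chi*\E\phi_j-\alpha .
\]
The function $F_0$ is $\eps$-periodic, its mean is $O(\alpha\eps^2)$, and $|LF_0|\le C\alpha$. The maximum principle gives $|\Delta F_0|\le C\alpha$, and the gradient estimate on the torus then gives
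\begin{equation}\label{eq:F0}
|F_0|+\eps|\na F_0|\le C\alpha\eps^2 .
\end{equation}
By (\ref{eq:mom}), $\sum_j\PP(|x-\eps j|\le2\tilde r_j)\le C$ for every $x$. So if $Y_j(x)$ are random vectors that vanish for $|x-\eps j|>2\tilde r_j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big|\sum_j\E Y_j(x)\Big|^2\le C\sum_j\E|Y_j(x)|^2 .
\end{equation}
If moreover $Y_j$ vanishes unless the $j$-th hole is large, then $C$ can be replaced by $C\rho^2$.

In particular $\|F\|^2_{L^2(D)}\le C\eps^{-n}\E q+C\alpha^2\eps^4\le C\rho^2$. With (\ref{eq:fluct}), this bounds the first term of the proposition.
\medskip

\noindent{\it Step 2: The third term.} For each $k$,
\[
W-\phi_k=\sum_{j\ne k}(\phi_j-\E\phi_j)+\sum_{j\ne k}\E\psi_j+b_k,\qquad b_k=F_0-\chi*\E\phi_k .
\]
We have $|\chi*G|\le CG(\eps)$ and $|\chi*\na G|\le C\eps^{1-n}$. So (\ref{eq:small}) and (\ref{eq:F0}) give $|b_k|\le C\rho$ and $|\na b_k|\le C\eps$. Hence
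\[
\E\|\phi_kb_k\|^2\le C(\rho^2\,\E c+\eps^2\,\E q)\le C\eps^n\rho^2 .
\]
Now multiply the two sums by $\phi_k$ and condition on $K_k$. The terms of the first sum are orthogonal. To the second sum we apply (\ref{eq:CS}), with $Y_j=(\phi_k\psi_j,\na(\phi_k\psi_j))$. The two contributions are then bounded by
\[
C\sum_{j\ne k}\E\big(\|\phi_k\phi_j\|^2+\|\phi_k\,(\chi*\phi_j)\|^2\big)\le C\eps^n\rho^2 ,
\]
by Lemma \ref{lem:pair}. It remains to sum over the $O(\eps^{-n})$ sites of $D_1$.
\medskip

\noindent{\it Step 3: The second term.} By (\ref{eq:fluct}), we only need to show that $N(F)\le C\rho$. Extend $u$ to a function of $C^2_c(\RR^n)$, and $g=u_-$ accordingly. Let $\eta\in H^1_0(D)$, and let $\eta_k$ be its mean on the cell $\square_k=\eps k+[-\eps/2,\eps/2)^n$. Since $\int_{\square_k}\na F=0$,
\begin{equation}\label{eq:cell}
\Big|\int_{\square_k}\eta\,\na g\cdot\na F\Big|\le C\int_{\square_k}|\eta-\eta_k||\na F|+|\eta_k|\,\osc_{\square_k}\na g\int_{\square_k}|\na F| .
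\end{equation}

We claim that the first integral on the right is at most $C\eps^{n/2}\rho\|\na\eta\|_{L^2(\square_k)}$. We split $F$ into three parts.
\begin{itemize}
\item For $F_0$, the claim follows from (\ref{eq:small}), (\ref{eq:F0}) and Poincar\'e's inequality.
\item For the part $F_1=\sum_j\E[\psi_j;\,r_j>\eps/4]$, the improved form of (\ref{eq:CS}) gives $\int_{\square_k}|\na F_1|^2\le C\rho^2\,\E c\le C\rho^2\eps^n$, which is enough.
\item Among the holes that are not large, only $O(1)$ indices $j$ contribute on $\square_k$. The function $\eta-\eta_k$ has an extension from $\square_k$ to $\RR^n$ with $H^1$ norm at most $C\|\na\eta\|_{L^2(\square_k)}$. By Lemma \ref{lem:pot}(ii), each such $j$ contributes at most $C\|\na\eta\|_{L^2(\square_k)}\E q^{1/2}$, and $\E q^{1/2}\le\eps^{n/2}\rho$.
\end{itemize}
Summed over the $O(\eps^{-n})$ cells that meet $D$, the first terms in (\ref{eq:cell}) thus give $C\rho\|\na\eta\|_2$.

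Next, $G-\chi*G$ is supported in $\overline B_{\eps/8}$, so its gradient has $L^1$ norm at most $C\eps$. Hence
\[
\int_{\square_k}|\na F|\le\E\|\na\psi_0\|_{L^1}+C\alpha\eps^{n+1}\le C\alpha\eps^{n+1}.
\]
The gradient of $g$ may jump across $\{u=0\}$, but $\bar g=g+A|x|^2$ is convex for some $A\le C$. Put $t=2n\eps$ and
\[
\sigma(x)=\sum_{l=1}^n\big[\bar g(x+te_l)+\bar g(x-te_l)-2\bar g(x)\big].
\]
After subtraction of a supporting affine function at $x$, the function $\bar g$ lies between $0$ and $\sigma(x)$ on the convex hull of the points $x\pm te_l$. This hull contains $B_{2\sqrt n\eps}(x)$. By convexity,
\[
\osc_{\square_k}\na g\le C\sigma(x)/\eps+C\eps\qquad\text{for all }x\in\square_k .
\]
Moving one difference onto $|\eta|$ and using that $g$ is Lipschitz, we get $\int|\eta|\sigma\le C\eps^2\|\eta\|_{W^{1,1}}$. So the last terms in (\ref{eq:cell}) add up to at most $C\alpha\eps^2\|\na\eta\|_2$. By (\ref{eq:small}), $N(F)\le C\rho$, and the proposition is proved. \qed

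\begin{proof}[Proof of Lemma \ref{lem:pair}]
Let $l=\eps|j|\ge\eps$ and $\phi_j^y=\phi_j(\cdot-y)$.

Suppose first that $l<4r_0$, so that the hole at the origin is large. Lemma \ref{lem:pot}(ii) gives $\|\phi_0\phi_j^y\|^2\le9c_j$. By independence and (\ref{eq:mom}), these pairs contribute at most
\[
C\eps^{-n}\,\E[r^n;\,r>\eps/4]\ \E c\le C\eps^n\rho^2 .
\]
The case $l<4r_j$ is symmetric.

In the remaining case, $l\ge4\max(\tilde r_0,\tilde r_j)$. Let $H$ be the half-space of points closer to $0$ than to $\eps j$. It is at distance at least $l/8$ from the shifted $j$-th hole. Since $G$ and $|G'|$ are decreasing,
\[
\|\phi_0\phi_j^y\|^2_{H^1(H)}\le2c_0\,c_j^2\,G(l/8)^2+2q_0\,c_j^2\,G'(l/8)^2 .
\]
On the complement of $H$, the same bound holds with $0$ and $j$ exchanged. For a hole with parameters $c,q,\tilde r$, Lemma \ref{lem:pot}(i) gives
\begin{align*}
c^2\sum_{\eps|j|\ge4\tilde r}G(\eps|j|/8)^2&\le C\eps^{-n}c^2\int_{|x|>\tilde r/4}G^2\le C\eps^{-n}q,\\
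c^2\sum_{\eps|j|\ge4\tilde r}G'(\eps|j|/8)^2&\le C\eps^{-n}c^2\,G(\tilde r)\le C\eps^{-n}c .
\end{align*}
The holes are independent and identically distributed, so these pairs contribute at most $C\eps^{-n}\,\E c\,\E q\le C\eps^n\rho^2$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:pot}}

Let $\mu=L\phi$.
\medskip

(i) We have $|\widehat\mu|\le c$ and $\int|\widehat\mu|^2(1+|\xi|^2)^{-1}d\xi=(2\pi)^nc$. For every $R>0$, therefore,
\[
\|\phi\|_2^2\le Cc^2\int_{|\xi|<R}\frac{d\xi}{(1+|\xi|^2)^2}+\frac c{R^2} .
\]
Take $R=\infty$ if $n\le3$, and $R=c^{-1/(n-2)}$ if $n\ge4$. The bound $\|\phi\|_2^2\le c$ is obvious.

If $S\subset\overline B_r$, then $1\ge\phi(x)\ge cG(|x|+r)$. This gives $cG(r)\le C$ and $c^2\int_{|x|>2r}G^2\le C\|\phi\|_2^2$. For $r\le1$, the last integral is comparable to the one over $\{|x|>r/4\}$, and it is at least $(1+r^{4-n})/C$.
\medskip

(ii) Let $k$ be the Bessel kernel with $\widehat k=(1/4+|\xi|^2)^{-1/2}$. It is positive, behaves like $|x|^{1-n}$ at the origin, and decays more slowly than $|\na G|$ at infinity. So $|\na G|\le Ck$, and
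\[
\int|\eta||\na\phi|\le C\int|\eta|\,(k*\mu)\le C\|\eta\|\,\|k*\mu\|_{H^{-1}}\le C\|\eta\|\,\|\phi\|_2 .
\]
For $\eta\in C_c^\infty$, we have
\[
\|\eta\phi\|^2=\langle\phi,\eta^2\phi\rangle+\int\phi^2|\na\eta|^2,\qquad \langle\phi,\eta^2\phi\rangle=\int\eta^2d\mu=\langle\phi,\eta^2\rangle .
\]
Since $\|\eta\na\phi\|_2\le\|\eta\phi\|+\|\na\eta\|_2$, it follows that $\|\eta\phi\|^2\le2\|\eta\|\,\|\eta\phi\|+3\|\eta\|^2$. Thus $\|\eta\phi\|\le3\|\eta\|$, and we conclude by density.
\medskip

(iii) The function $\max(\phi,\phi')$ is admissible for $S\cup S'$, and
\[
\|\max(\phi,\phi')\|^2+\|\min(\phi,\phi')\|^2=c+c' .
\]
So $\|\min(\phi,\phi')\|^2\le d(S,S')$. As $\phi=1$ $\mu$-almost everywhere, $\langle\phi,\phi'\rangle=\langle\phi,\min(\phi,\phi')\rangle$, and the first inequality follows. If $S'\subset S$, then $\langle\phi,\phi'\rangle=c'$, which gives the identity. Applying this to $S\cup S'$, we find
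\[
0\le\|\phi_{S\cup S'}-\phi-\phi'\|^2=2\langle\phi,\phi'\rangle-d(S,S').
\]

(iv) Let $\phi_0$ be the potential corresponding to $\capa_0$. If $n\ge3$, clearly $t\le c$. For $0<s<1$, the Dirichlet integral of $\min(\phi_0,s)$ is $st$. So Sobolev's inequality gives $|\{\phi_0\ge s\}|\le C(t/s)^{n/(n-2)}$. Using the test function $(\phi_0-t)_+/(1-t)$, we obtain
\[
c\le\frac t{1-t}+C\int_t^1s\,(t/s)^{n/(n-2)}\,ds\le t+C\Psi(t).
\]
If $n=2$, the Green function of $B_1$ differs from $G(x-y)$ by a bounded function on $\overline B_{1/2}\times\overline B_{1/2}$. Hence $c\le\int\phi_0\,d\mu\le t^{1/2}(c+Cc^2)^{1/2}$, and the same holds with $c$ and $t$ exchanged. This gives $|c-t|\le Cct$. Since $c$ and $t$ are bounded, (iv) follows. \qed

\begin{thebibliography}{99}

\bibitem{BCJ} J. R. Baxter, R. V. Chacon and N. C. Jain, Weak limits of stopped diffusions, Trans. Amer. Math. Soc. 293 (1986), 767--792.

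\bibitem{BJ} J. R. Baxter and N. C. Jain, Asymptotic capacities for finely divided bodies and stopped diffusions, Illinois J. Math. 31 (1987), 469--495.

\bibitem{BF} M. Biskup and R. Fukushima, Eigenvalue fluctuations for the crushed ice problem, arXiv:2610.18013.

\bibitem{CM} L. A. Caffarelli and A. Mellet, Random homogenization of an obstacle problem, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 375--395; arXiv:math/0703007.

\bibitem{CiM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs I, II, in Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vols. II and III, Pitman, 1982.

\bibitem{DL} G. Dal Maso and P. Longo, $\Gamma$-limits of obstacles, Ann. Mat. Pura Appl. 128 (1981), 1--50.

\bibitem{DFZ} F. Deangelis, M. Focardi and C. I. Zeppieri, Stochastic homogenization of fractional obstacle problems, arXiv:2604.09896.

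\bibitem{FOT} R. Figari, E. Orlandi and S. Teta, The Laplacian in regions with many small obstacles: fluctuations around the limit operator, J. Statist. Phys. 41 (1985), 465--487.

\bibitem{F} M. Focardi, Aperiodic fractional obstacle problems, Adv. Math. 225 (2010), 3502--3544.

\bibitem{FuOT} M. Fukushima, Y. Oshima and M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.

\bibitem{G} A. Giunti, Convergence rates for the homogenization of the Poisson problem in randomly perforated domains, arXiv:2007.13386.

\bibitem{GHV} A. Giunti, R. H\"ofer and J. J. L. Vel\'azquez, Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes, Comm. Partial Differential Equations 43 (2018), 1377--1412.

\bibitem{HJ} R. M. H\"ofer and J. Jansen, Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains, arXiv:2004.04111.

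\bibitem{KM} H. Kacimi and F. Murat, Estimation de l'erreur dans des probl\`emes de Dirichlet o\`u appara\^{\i}t un terme \'etrange, in Partial Differential Equations and the Calculus of Variations, Vol. II, Birkh\"auser, 1989.

\bibitem{LP} G. Last and M. Penrose, Lectures on the Poisson Process, Cambridge University Press, 2018.

\bibitem{MK} V. A. Marchenko and E. Ya. Khruslov, Homogenization of Partial Differential Equations, Birkh\"auser, 2006.

\bibitem{PV} G. C. Papanicolaou and S. R. S. Varadhan, Diffusion in regions with many small holes, in Stochastic Differential Systems, Lect. Notes Control Inf. Sci. 25, Springer, 1980, 190--206.

\bibitem{S} N. Sato, Homogenization for the Poisson equation in domains perforated by random closed sets, arXiv:2602.19579.

\bibitem{SZZ} L. Scardia, K. Zemas and C. I. Zeppieri, Homogenisation of nonlinear Dirichlet problems in randomly perforated domains under minimal assumptions on the size of perforations, arXiv:2307.11605.

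\end{thebibliography}

\end{document}
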